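\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{parskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{exmp}{Example}
\newtheorem*{remark}{Remark}
\newtheorem*{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fpbar}{\overline{\mathbb{F}}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\schw}{\mathcal{S}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\BdR}{B_{\mathrm{dR}}}
\newcommand{\HIw}{H^1_{\mathrm{Iw}}}
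\newcommand{\tc}{t_{\mathrm{cyc}}}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Tr}{Tr}

\title{On Perrin-Riou regulators over Lubin--Tate towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be an extension of $\Q_p$ of degree $d\geq 2$.
With a view to non-ordinary Iwasawa theory at primes that do not split, we study the interpolation of Bloch--Kato exponentials over a Lubin--Tate tower of $F$.
The known analogs of Perrin-Riou's regulator require an $F$-analytic representation and see only a curve in the $d$-dimensional space of characters.
Our main result removes both restrictions.
To each crystalline Frobenius eigenvector in a $p$-adic representation we attach a regulator on the $d$-th exterior power of Iwasawa cohomology.
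Its values are distributions in all $d$ variables, with growth bounded by the slope, and they interpolate determinants of exponentials.
The construction extends to the maximal abelian extension of $F$.
Some open questions are collected at the end.
\end{abstract}

\tableofcontents

\section{Introduction}
Fix an extension $F$ of $\Q_p$ of degree $d$, with ring of integers $\OO$ and uniformizer $\pi$.
Let $F_\infty$ be the Lubin--Tate extension attached to $\pi$, and identify $\Gamma=\Gal(F_\infty/F)$ with $\OO^\times$.
If $V$ is a crystalline representation of $G_F$, each locally algebraic character $\eta$ of $\Gamma$ gives an exponential map \cite{BK}
\[\exp:D_{\mathrm{dR}}(V(\eta))\to H^1(F,V(\eta)).\]
Its values can be paired with the classes in the Iwasawa cohomology $\HIw$ of $V^*(1)$.
To turn such classes into $p$-adic $L$-functions, one has to interpolate these pairings as $\eta$ varies.

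For the cyclotomic tower of $\Q_p$ this is a theorem of Perrin-Riou \cite{PR94}, and the resulting map is called her regulator.
It was extended to cyclotomic towers over any base \cite{Co98,Na}, to Lubin--Tate towers of height one \cite{Zh}, and to the unramified direction \cite{LZ}.

For $d\geq 2$ much less is known.
Berger and Fourquaux \cite{BF} constructed a big exponential for $F$-analytic representations, and asked whether their constructions extend to twists by arbitrary representations of $\Gamma$.
Schneider and Venjakob \cite{SV} constructed the adjoint regulator (see also \cite{SaV}).
Analyticity forces the Hodge--Tate weights to vanish at all the embeddings of $F$ but one.
Moreover, the values of this regulator are locally $F$-analytic distributions, which are functions on a curve inside the $d$-dimensional space of characters of $\Gamma$.
The lack of a general regulator is a recognized obstruction in Iwasawa theory at inert primes \cite[\S4.1]{Ma}.

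We solve the interpolation problem on the whole space of characters, with no analyticity assumption, by treating $d$ cohomology classes at once.
A Frobenius eigenvector $v$ gives $d$ vectors $v_{\eta,\sigma}\in D_{\mathrm{dR}}(V(\eta))$, one for each embedding $\sigma$ of $F$, and the quantity that we interpolate is a $d\times d$ determinant.
Here is a special case of Theorem \ref{thm_main}.

\begin{theorem*}
Assume that $d\geq 2$.
Let $v\in D^+_{\mathrm{cris}}(V)$ be an eigenvector of the linearized Frobenius, with eigenvalue $\beta$ of $\pi$-adic valuation $r$.
For any $z_1,\dots,z_d\in\HIw$ there is a unique distribution $\LL$ of order $r$ on $\OO^\times$ such that
\[\LL(\eta)=\prod_\sigma\frac{(w_\sigma-1)!\,\sigma(\pi)^{nw_\sigma}}{\Omega_\sigma^{w_\sigma}}\cdot\frac{\beta^{-n}}{\mathfrak g(\theta^{-1})}\cdot\det\big(\langle z_i,\exp v_{\eta,\sigma}\rangle\big)_{i,\sigma}\]
whenever $\eta(x)=\theta(x)\prod_\sigma\sigma(x)^{w_\sigma}$, with all $w_\sigma\geq1$ and with $\theta$ of finite order and conductor $\pi^n$, $n\geq 1$.
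Here $\mathfrak g$ is a Gauss sum, and the constants $\Omega_\sigma$ do not depend on $V$.
\end{theorem*}

The full theorem also covers the characters of conductor zero, and it allows us to replace $F_\infty$ by $F^{\mathrm{ab}}$.
Several eigenvectors can be used together (Corollary \ref{cor_rank}).
We note that exterior powers are the setting in which Perrin-Riou's conjectures relate Euler systems to $p$-adic $L$-functions \cite{PR98}.
For $r=0$, an interpolation of this shape is part of what Kato's local $\epsilon$-conjecture predicts \cite{Ka}.

The proof does not use $(\varphi,\Gamma)$-modules.
The values that we want to interpolate define a linear form on a space of Schwartz functions, and the growth condition says that this form stays bounded under multiplication by additive characters.
We get the bound by extending the additive characters to bounded series $\Psi_b$, $b\in F$, in $d$ variables.
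Summing them over the dilations $b\mapsto\pi^mb$ produces symmetric eigenfunctions of the $d$ partial Frobenii, and a column operation shows that a determinant vanishes on all such functions.

For $d=1$, the series $\Psi_b$ are the elements $[\varepsilon]^b$, and their use as additive characters is due to Colmez \cite{Co98,Co10}.
For general $d$ they come from multiplying $d$ Lubin--Tate periods.
This product map was studied by Fargues \cite{Fa} and applied to multivariable $(\varphi,\Gamma)$-modules in \cite{BHHMS}.
We only need an elementary form of it, which we prove.

We do not prove an explicit reciprocity law, that is, a formula for $\LL(\eta)$ when some $w_\sigma\leq 0$.

\subsection*{List of notation}
From now on $d=[F:\Q_p]\geq2$.
The residue field $k$ of $F$ has $q=p^f$ elements, $F_0=W(k)[1/p]$ and $\breve\Q_p=W(\Fpbar)[1/p]\subset\C_p$.
We normalize $\val(\pi)=1$, so $\val(q)=d$.
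\begin{itemize}
\item[] $E$ - a finite extension of $\Q_p$ in $\C_p$ containing all the conjugates of $F$.
\item[] $\Sigma$ - the set of embeddings $F\to E$, with a fixed order. For $\sigma\in\Sigma$, the integer $0\leq i(\sigma)<f$ is defined by $\sigma|_{F_0}=\varphi^{i(\sigma)}$, where $\varphi$ is the absolute Frobenius.
\item[] $x^{\bk}=\prod_\sigma\sigma(x)^{k_\sigma}$ for $x\in F$ and $\bk\in\Z^\Sigma$. We use the usual multi-index notation $|\bk|$, $\bk!$ and $\Omega^{\bk}=\prod_\sigma\Omega_\sigma^{k_\sigma}$, and put $\one=(1,\dots,1)$. A polynomial on $F$ is a polynomial in the $\sigma(x)$.
\item[] $\chi:G_F\to\OO^\times$ - the Lubin--Tate character.
\item[] $F'$ - an unramified extension of $F$, finite or infinite, with Galois group $U$ and arithmetic Frobenius $\Fr\in U$.
\item[] $G=\Gamma\times U$ - the Galois group of $F_\infty F'$ over $F$. We put $H=\ker(G_F\to G)$ and $\Lambda=\OO_E[[G]]$. If $F'$ is maximal, then $F_\infty F'=F^{\mathrm{ab}}$.
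\item[] $\psi:F\to\C_p^\times$ - a character that is trivial on $\OO$ and non-trivial on $\pi^{-1}\OO$.
\item[] $V$ - a finite dimensional continuous $E$-linear representation of $G_F$.
\end{itemize}
The group ring $\C_p[\Delta]$ of a finite abelian group is normed by the largest absolute value of a coefficient.

\section{A reminder on Lubin--Tate periods and Iwasawa cohomology}
The facts in this section are standard. Our references are \cite{BK}, \cite[\S9]{Co02} and \cite[Ch.~4]{FF}.

\subsection{Series with fractional exponents}
Let $L\subset\C_p$ be a closed subfield and $I$ a finite set.
We denote by $\RR^I_L$ the ring of series $\sum_mc_mY^m$, with $m\in\Z[1/p]_{\geq0}^I$ and $c_m\in L$, such that the family $|c_m|\rho^{|m|}$ tends to zero for each $0<\rho<1$.
It is a Fr\'echet algebra for the norms $\|\cdot\|_\rho=\max_m|c_m|\rho^{|m|}$.
We omit $I$ when there is one variable.

Let $k'$ be $k$ or $\Fpbar$, let $L=W(k')[1/p]$, and let $R=k'[[u_i^{1/p^\infty}:i\in I]]$ be the $(u_i)$-adic completion of $k'[u_i^{1/p^\infty}]$.
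Putting $Y_i=[u_i]$ identifies $W(R)$ with the ring of series in $\RR_L^I$ that have integral coefficients.
If $y\in R$ has order $a$, then $[y]$ involves only monomials of degree at least $a$.
Hence an automorphism of $R$ that preserves the order acts on $\RR_L^I$ by isometries.

Choose the coordinate on the Lubin--Tate group for which the logarithm is $\sum_{n\geq0}\pi^{-n}Z^{q^n}$.
The formal multiplication $u\mapsto[a](u)$ gives an action $a\mapsto a_*$ of $F^\times$ on $k[[u^{1/p^\infty}]]$, in which $\pi_*u=u^q$.
It induces an action on $\RR_{F_0}$ that commutes with $\varphi$, and we extend it linearly to $\RR_E$.
In the same way, $F^\times$ acts on $\RR^I_{\breve\Q_p}$ through each variable separately.

\subsection{Lubin--Tate periods}
Let $B^+=\bigcap_n\varphi^n(B^+_{\mathrm{cris}})$ and let $\tc\in B^+$ be the cyclotomic period.
On $B^+[1/\tc]\otimes_{F_0}E$ we have the $E$-linear operator $\varphi_q=\varphi^f\otimes1$ and the injective homomorphisms
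\[\iota_\sigma:B^+[1/\tc]\otimes_{F_0}E\to\BdR\otimes_{F,\sigma}E,\qquad b\otimes e\mapsto\varphi^{-i(\sigma)}(b)\otimes e.\]
We keep the same names after tensoring over $E$ with $V$.

A generator of the Tate module defines an element $u\in\OO_{\C_p}^\flat$.
The assignment $Y\mapsto[u]$ embeds $\RR_E$ continuously in $B^+\otimes_{F_0}E$.
Under this embedding $g\in G_F$ acts as $\chi(g)_*$, and $\varphi_q$ acts as $\pi_*$.
Put
\[t_F=\sum_{n\in\Z}\pi^{-n}Y^{q^n}\in\RR_{F_0}\otimes_{F_0}F,\qquad t_\sigma=(\varphi^{i(\sigma)}\otimes\sigma)(t_F)\in\RR_E.\]
Then $t_F\in\Fil^1\BdR$ is the Lubin--Tate period, and for $a\in F^\times$,
\begin{equation}\label{eq_period}
a_*t_F=a\,t_F,\qquad a_*t_\sigma=\sigma(a)\,t_\sigma.
\end{equation}
The character $\chi^{\one}$ is an unramified twist of the cyclotomic character, so its period $t^{\one}=\prod_\sigma t_\sigma$ is the product of $\tc$ and a unit of $\breve\Q_p\otimes_{F_0}E$.
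In particular, each $t_\sigma$ is invertible in $B^+[1/\tc]\otimes_{F_0}E$.
Since $\iota_\sigma(t_\sigma)=t_F\otimes1$, it also follows that
\begin{equation}\label{eq_orders}
\iota_\tau(t_\sigma)\text{ generates }\Fil^1\text{ if }\tau=\sigma,\text{ and generates }\Fil^0\text{ if }\tau\neq\sigma.
\end{equation}

Given an integer $K\geq2$, we define the Banach $E$-algebras
\[T_\sigma=(\BdR^+/\Fil^K)^{G_{F_\infty}}\otimes_{F,\sigma}E.\]
The maps $\iota_\sigma:\RR_E\to T_\sigma$ are continuous and $\Gamma$-equivariant.
By Tate's theorem \cite{Ta}, $T_\sigma^\Gamma=E$.

\subsection{Iwasawa cohomology and the exponential}
Let $V^\circ\subset V$ be a stable lattice and put
\[\HIw=E\otimes_{\OO_E}\varprojlim_L H^1(L,(V^\circ)^*(1)),\]
where $L$ runs over the finite extensions of $F$ in $F_\infty F'$.
The Tate pairings modulo powers of $p$ give a $G$-invariant pairing
\[\langle\ ,\ \rangle:\HIw\times H^1(H,V)\to E.\]
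For fixed $z$, the form $\langle z,\cdot\rangle$ is bounded on the image of $H^1(H,V^\circ)$.
This image contains no line, and the inverse limit above is the Pontryagin dual of $H^1(H,V/V^\circ)$.
Thus, no non-zero class in $H^1(H,V)$ is orthogonal to all of $\HIw$.

Let $B_e=B^+[1/\tc]^{\varphi=1}$.
The fundamental exact sequence gives a connecting map
\[\partial:\big((\BdR/\BdR^+)\otimes_{\Q_p}V\big)^H=\bigoplus_\sigma\big((\BdR/\BdR^+)\otimes_{F,\sigma}V\big)^H\to H^1(H,V).\]
If $\eta$ is a character of $G$, we regard $D_{\mathrm{dR}}(V(\eta))$ as the $\eta^{-1}$-eigenspace of $\BdR\otimes_{\Q_p}V$, enlarging $E$ if necessary.
For $x$ in this space, the restriction of $\exp x$ to $H$ is $\partial x$, and we write
\[\langle z,\exp x\rangle=\langle z,\partial x\rangle.\]
This is the Tate pairing of $\exp x$ with the specialization of $z$ in $H^1(F,V(\eta)^*(1))$.
Multiplying $z$ by $a\in\Lambda$ multiplies it by $\eta(a)$.

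\begin{lem}\label{lem_connecting}
Let $z\in\HIw$ and $K\geq 1$.
\begin{enumerate}
\item The form $x\mapsto\langle z,\partial x\rangle$ is bounded on the Banach space $((\Fil^{-K}\BdR/\BdR^+)\otimes_{\Q_p} V)^H$.
\item If $y\in B^+[1/\tc]\otimes_{F_0}V$ is fixed by $H$ and by $\varphi_q$, then $\sum_\sigma\partial(\iota_\sigma y)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1). The map $(B_e\cap\Fil^{-K})\otimes V\to(\Fil^{-K}\BdR/\BdR^+)\otimes V$ is a continuous surjection of Banach representations, with kernel $V$.
By the open mapping theorem, a bounded set of $x$ has a bounded set of lifts $\tilde x$.
The cocycles $g\mapsto(g-1)\tilde x$ then take their values in a fixed multiple of $V^\circ$.

(2). View $B^+[1/\tc]\otimes_{F_0}V$ as one of the $f$ summands of $B^+[1/\tc]\otimes_{\Q_p}V$ that $\varphi$ permutes.
The element $\sum_{i=0}^{f-1}\varphi^{-i}y$ lies in $(B_e\otimes V)^H$, and its image in $\BdR\otimes_{\Q_p}V$ is $(\iota_\sigma y)_\sigma$.
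\end{proof}

\section{Tempered distributions}
This section contains the analysis that we need.
We first recall how a distribution is recovered from its values on locally polynomial functions.
We then give a way to produce the required bounds on the Fourier side.
Throughout, $A=\C_p[\Delta]$ for a finite abelian group $\Delta$, and $K\geq2$ is an integer.

\subsection{Distributions of order $r$}
We call a polynomial on $F$ \textit{small} if its degree in each $\sigma(x)$ is less than $K$.
For an open set $X\subset F$, let $LP_K(X)$ be the space of compactly supported functions $X\to\C_p$ that are locally given by small polynomials.

\begin{defn}
Let $r\geq0$.
An $A$-valued locally $\Q_p$-analytic distribution $\mu$ on $\OO^\times$ has \textit{order $r$} if there is a constant $c$ such that
\begin{equation}\label{eq_order}
\big|\mu\big((x-a)^{\bk}\,1_{a+\pi^m\OO}\big)\big|\leq c\,|\pi|^{m(|\bk|-r)}
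\end{equation}
for all $a\in\OO^\times$, $m\geq1$ and $\bk\geq0$.
We denote by $D_r(G)$ the space of compatible families $(\mu_\Delta)$, indexed by the finite quotients $\Delta$ of $U$, of $\C_p[\Delta]$-valued distributions that satisfy (\ref{eq_order}) with a common constant.
\end{defn}

So $D_r(G)$ consists of the distributions on $G$ that have order $r$ along $\Gamma$ and are bounded along $U$.
It is a $\Lambda$-module, and it is stable under multiplication by locally analytic functions on $\Gamma$.
Convolution maps $D_r(G)\times D_{r'}(G)$ to $D_{r+r'}(G)$.

\begin{prop}[Amice--V\'elu, Vishik \cite{AV,Vi}]\label{prop_AV}
Assume that $K>r$.
A linear map $\mu:LP_K(\OO^\times)\to A$ that satisfies (\ref{eq_order}) for the small monomials extends uniquely to a distribution of order $r$.
The extension satisfies (\ref{eq_order}) with the constant $c|\pi|^{-r}$.
\end{prop}
\begin{proof}
Let $h$ be given on each coset $a+\pi^m\OO$ by a convergent series in the $\sigma((x-a)/\pi^m)$ with integral coefficients.
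For $n\geq m$, let $h_n$ be obtained by replacing $h$, on each coset modulo $\pi^n$, by its Taylor polynomial of total degree less than $K$ at some point of the coset.
In the variables $\sigma((x-a)/\pi^n)$, the coefficients of $h-h_n$ are at most $|\pi|^{(n-m)K}$.
Hence
\[|\mu(h_{n+1}-h_n)|\leq c\,|\pi|^{(n-m)K-(n+1)r},\]
and $\lim_n\mu(h_n)$ defines a distribution with the stated bound.
The same estimate, applied to $h-h_n$, shows that it extends $\mu$ and that it is unique.
\end{proof}

\begin{cor}\label{cor_unique}
Assume that $K>r$.
An element of $D_r(G)$ is determined by its values at the characters $\theta\chi^{\bw}$, where $\one\leq\bw\leq K\one$ and $\theta$ has finite order and is non-trivial on $\Gamma$.
\end{cor}
\begin{proof}
We may treat each finite order character of $U$ separately, and multiply by $x^{\one}$.
So let $\mu$ be a $\C_p$-valued distribution of order $r$ that vanishes at $\theta(x)x^{\bk}$ for all $\theta\neq1$ and all small $x^{\bk}$.
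Choose $\gamma\in\OO^\times$ of infinite order and put $a=\prod_{\bk}([\gamma]-\gamma^{\bk})$, the product being over the small monomials.
Then $a*\mu$ vanishes on $LP_K(\OO^\times)$, so it is zero.
The character space of $\OO^\times$ is a finite union of polydiscs, and the Mellin transform of $a$ is non-zero on each of them.
Therefore $\mu=0$.
\end{proof}

\subsection{The Fourier side}
Let $S=\C_p[e_\sigma:\sigma\in\Sigma]/(e_\sigma^K:\sigma\in\Sigma)$.
Let $\schw$ be the space of locally constant and compactly supported functions $F\to S$, and let $\schw^0$ be the subspace of those that vanish at $0$.
Evaluation at $0$ identifies $\schw/\schw^0$ with $S$.
We define operators $n_b$, for $b\in F$, and $s$ on $\schw$ by
\[(n_bg)(\xi)=\psi(b\xi)\exp\Big(\sum_\sigma\sigma(b)e_\sigma\Big)g(\xi),\qquad s\big(h(\xi)e^{\bn}\big)=\pi^{\bn}h(\pi\xi)e^{\bn},\]
where $h$ is scalar valued.
They preserve $\schw^0$ and satisfy $sn_b=n_{\pi b}s$.
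We put $g_0=1_\OO\in\schw$.

Give $\OO$ volume $1$.
The Fourier transform
\begin{equation}\label{eq_fourier}
h(\xi)\,e^{(K-1)\one-\bk}\ \longmapsto\ \frac{x^{\bk}}{\bk!}\int_Fh(\xi)\psi(x\xi)\,d\xi
\end{equation}
is an isomorphism $\schw\to LP_K(F)$.
It turns $n_b$ into the translation $x\mapsto x+b$, and $s$ into the operator $h(x)\mapsto q\,\pi^{(K-1)\one}h(x/\pi)$.

\begin{prop}\label{prop_extension}
Let $\alpha=\alpha_0\delta$, where $\delta\in\Delta$, $\alpha_0\in\C_p^\times$ and $\val(\alpha_0)>K$.
Let $\mu^0:\schw^0\to A$ be a linear map with the following properties.
\begin{enumerate}
\item $\mu^0\circ s=\alpha\mu^0$.
\item For each $g\in\schw^0$, the function $b\mapsto\mu^0(n_bg)$ is bounded on $F$.
\item There is a bounded function $M:F\to A$ such that
\[\mu^0\Big(\sum_bc_bn_bg_0\Big)=\sum_bc_bM(b)\]
for every finitely supported family $(c_b)$ in $\C_p$ with $\sum_bc_bb^{\bn}=0$ for all $\bn\geq0$, $|\bn|\leq dK$.
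\end{enumerate}
Then $\mu^0$ extends to a linear map $\mu:\schw\to A$ such that $\mu\circ s=\alpha\mu$ and, for all $b\in F$,
\[|\mu(n_bg_0)|\leq\max\big(\|M\|_\infty,\ |\mu^0(sg_0-g_0)|\big).\]
\end{prop}
Note that the condition on $(c_b)$ does imply that $\sum c_bn_bg_0\in\schw^0$.
\begin{proof}
The linear maps $\nu:\schw/\schw^0\to A$ correspond bijectively to the small $A$-valued polynomials, by $\nu\mapsto(b\mapsto\nu(n_bg_0))$.
We will also use the fact that a bounded polynomial on $F$ is constant.

Start with any linear extension $\mu'$ of $\mu^0$.
By (3), the function $P(b)=\mu'(n_bg_0)-M(b)$ is annihilated by every finitely supported measure that annihilates the polynomials of degree at most $dK$.
So $P$ is such a polynomial.

For fixed $b$, the function $a\mapsto\mu'(n_{b+a}g_0)$ is a small polynomial on $\OO$, because $\psi$ is trivial on $\OO$.
Thus $a\mapsto P(b+a)$ differs from a small polynomial by a function that is bounded on $\OO$, uniformly in $b$.
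It follows that the coefficient of $\sigma(a)^K$ in $P(b+a)$ is bounded in $b$, hence constant.
Therefore $P$ is the sum of a small polynomial and a polynomial $Q(b)=\sum_\sigma c_\sigma\sigma(b)^K$.
After changing the extension $\mu'$, we have
\[\mu'(n_bg_0)=M(b)+Q(b).\]

The map $\nu=\mu'\circ s-\alpha\mu'$ vanishes on $\schw^0$.
Since $sg_0-g_0\in\schw^0$,
\[\nu(n_bg_0)=Q(\pi b)-\alpha Q(b)+\Big(M(\pi b)-\alpha M(b)+\mu^0\big(n_{\pi b}(sg_0-g_0)\big)\Big).\]
The left hand side is a small polynomial, and the term in the large parentheses is bounded.
Hence $Q(\pi b)=\alpha Q(b)$, and $\nu(n_bg_0)$ is constant.
Each $\sigma(\pi)^K-\alpha$ is invertible in $A$, so $Q=0$.
The constancy means that $\nu$, as a map on $S$, vanishes on the $e^{\bn}$ with $\bn\neq0$, so $\nu\circ s=\nu$.
Now $\mu=\mu'-(1-\alpha)^{-1}\nu$ has the required properties.
\end{proof}

\section{The main results}
We first normalize the de Rham vectors whose exponentials will be interpolated, and then state the results.
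Their proofs occupy sections 5 and 6.

\subsection{A family of de Rham vectors parameterized by characters}
Fix a non-zero vector
\[v\in(B^+_{\mathrm{cris}}\otimes_{F_0}V)^{G_F},\qquad\varphi_qv=\beta v,\qquad\beta\in E^\times,\]
and put $r=\val(\beta)$.
Then $r\geq0$ and $v\in B^+\otimes_{F_0}V$.
We do not assume that $V$ is crystalline.
The use of $B^+_{\mathrm{cris}}$ is only a normalization: an eigenvector $v'$ with coefficients in $B_{\mathrm{cris}}$ gives the vector $v=t^{h\one}v'$ for the twist $V(\chi^{-h\one})$, when $h$ is large.

Fix an extension $\tilde\sigma:F_\infty\to\C_p$ of each $\sigma\in\Sigma$.
If $\theta$ is a finite order character of $\Gamma$, there is a unique $\kappa_{\theta,\sigma}\in F_\infty\otimes_{F,\sigma}\overline\Q_p$ with
\[\gamma\kappa_{\theta,\sigma}=\theta(\gamma)\kappa_{\theta,\sigma}\quad(\gamma\in\Gamma),\qquad(\tilde\sigma\otimes1)(\kappa_{\theta,\sigma})=1,\]
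and it is a unit.
Let $\pi^n$ be the conductor of $\theta$. For $n\geq1$ we put
\[\mathfrak g(\theta)=\sum_{a\in(\OO/\pi^n)^\times}\theta(a)\psi(a/\pi^n).\]
For a finite order character of $G$, these notions refer to its restriction to $\Gamma$.

Finally, fix $\omega\in W(\Fpbar)[[U]]^\times$ with $\varphi^f(\omega)=\Fr^{-1}\omega$, where $\varphi$ acts on the coefficients.
Such an element exists: by Lang's theorem the equation has a finite non-empty set of solutions in each $W_m(\Fpbar)[\Delta]^\times$, and we pass to the limit.
Applying $\theta|_U$ to it gives $\omega_\theta\in\breve\Q_p\otimes_{F_0}\overline\Q_p$.

\begin{defn}
Let $\eta=\theta\chi^{\bw}$, where $\theta$ is a finite order character of $G$ of conductor $\pi^n$ and $\bw\in\Z^\Sigma$.
We put
\[v_{\eta,\sigma}=\kappa_{\theta,\sigma}^{-1}\,\iota_\sigma(\omega_\theta\,t^{-\bw}v)\in D_{\mathrm{dR}}(V(\eta)),\qquad\beta_\eta=\beta\,\theta(\Fr)^{-1}\pi^{-\bw},\]
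and
\[\mathcal E(\eta)=\begin{cases}\beta_\eta^{-n}\,\mathfrak g(\theta^{-1})^{-1}&n\geq1,\\[2pt]
(1-q^{-1}\beta_\eta^{-1})(1-\beta_\eta)^{-1}&n=0,\ \beta_\eta\neq1.\end{cases}\]
\end{defn}

\subsection{The main results}
The constants $\Omega_\sigma\in\C_p^\times$ below are defined in section 6.
They depend only on the Lubin--Tate data, on $\psi$ and on the $\tilde\sigma$.

\begin{thm}[The regulator]\label{thm_main}
There is a unique $\Lambda$-linear map
\[\LL_v:\bigwedge\nolimits^d_\Lambda\HIw\to D_r(G)\]
such that
\begin{equation}\label{eq_interpolation}
\LL_v(z_1\wedge\dots\wedge z_d)(\eta)=(\bw-\one)!\;\Omega^{-\bw}\,\mathcal E(\eta)\,\det\big(\langle z_i,\exp v_{\eta,\sigma}\rangle\big)_{i,\sigma}
\end{equation}
for every $\eta=\theta\chi^{\bw}$ with $\bw\geq\one$ for which $\mathcal E(\eta)$ is defined.
\end{thm}

No value of $\beta$ is excluded, and there is no upper bound on the slope.

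\begin{prop}\label{prop_nonzero}
The map $\LL_v$ is not zero.
\end{prop}

\begin{cor}\label{cor_rank}
Let $v_1,\dots,v_l$ be eigenvectors as above, with slopes $r_j$ and factors $\mathcal E_j$.
There is a unique $\Lambda$-linear map $\bigwedge^{ld}_\Lambda\HIw\to D_{r_1+\dots+r_l}(G)$ that sends $z_1\wedge\dots\wedge z_{ld}$ to a distribution with value
\[\big((\bw-\one)!\;\Omega^{-\bw}\big)^l\,\prod_{j=1}^l\mathcal E_j(\eta)\cdot\det\big(\langle z_i,\exp (v_j)_{\eta,\sigma}\rangle\big)_{i,(j,\sigma)}\]
at every $\eta=\theta\chi^{\bw}$ with $\bw\geq\one$ for which all the $\mathcal E_j(\eta)$ are defined.
\end{cor}

\begin{exmp}
Let $X$ be an elliptic curve over $\Q_p$ with good reduction and $a_p=0$.
Take $F=\Q_{p^2}$, $\pi=-p$ and $V=E\otimes V_pX(-1)$.
This is the local situation at a supersingular prime that is inert in an imaginary quadratic field.
Here $\chi^{\one}$ is the cyclotomic character and $\varphi_q=-p$, so any non-zero $v$ can be used.
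We obtain distributions of order $1$, in both variables of $\Gamma$, that interpolate $2\times2$ determinants of exponentials for the finite order twists of $V_pX$.
\end{exmp}

We will deduce Theorem \ref{thm_main} from a statement in which $V$ does not appear.
For a finite order character $\theta$ of $\OO^\times$, put
\[h_\theta(x)=\int_{\OO^\times}\theta^{-1}(\xi)\psi(x\xi)\,d\xi.\]

\begin{thm}\label{thm_core}
Let $r\geq0$, let $K\geq2$ be an integer with $K>r$, and let $\Delta$ be a finite abelian group.
Let $\alpha=\alpha_0\delta$, where $\delta\in\Delta$, $\alpha_0\in E$ and $\val(\alpha_0)=dK-r$.
Let $\ell_{i,\sigma}:T_\sigma\to E[\Delta]$, for $1\leq i\leq d$ and $\sigma\in\Sigma$, be $E$-linear maps of norm at most $c_0$ such that
\begin{equation}\label{eq_hypothesis}
\sum_{n\in\Z}\alpha^{-n}\sum_\sigma\ell_{i,\sigma}\big(\iota_\sigma(Y^{mq^n})\big)=0
\end{equation}
for all $i$ and all positive $m\in\Z[1/p]$.
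Then there is a linear map $\mu:LP_K(F)\to\C_p[\Delta]$ with the following properties.
\begin{enumerate}
\item $\mu(h(x/\pi))=q^{-1}\pi^{-(K-1)\one}\alpha\cdot\mu(h(x))$ for all $h$.
\item The bound (\ref{eq_order}) holds for the small monomials. Its constant may depend on $c_0$, $K$ and $\alpha_0$, but not on $\Delta$, $\delta$ or the $\ell_{i,\sigma}$.
\item For every finite order character $\theta$ of $\OO^\times$ and every $\one\leq\bw\leq K\one$,
\[\mu\big(h_\theta(x)x^{\bw-\one}\big)=(\bw-\one)!\;\Omega^{-\bw}\det\Big(\ell_{i,\sigma}\big(\kappa_{\theta,\sigma}^{-1}\,\iota_\sigma(t^{K\one-\bw})\big)\Big)_{i,\sigma}.\]
\end{enumerate}
\end{thm}

\section{Proofs of the main results}
In this section we assume Theorem \ref{thm_core} and derive the other results from it.

\subsection{Proof of Theorem \ref{thm_main}}
\begin{proof}
Fix $z_1,\dots,z_d$, an integer $K>\max(r,1)$ and a finite quotient $\Delta$ of $U$.
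We keep the names $\omega$ and $\Fr$ for the images at level $\Delta$.
The coefficients of $\omega$ are fixed by $H$.
By (\ref{eq_orders}) we can define
\[\ell_{i,\sigma}(x)=\big\langle z_i,\ \partial\big(x\cdot\iota_\sigma(\omega\,t^{-K\one}v)\big)\big\rangle\in E[\Delta],\qquad x\in T_\sigma,\]
where $\iota_\sigma$, $\partial$ and the pairing are applied to each coefficient in the group ring.
The coefficients of $\omega$ lie in $W(\Fpbar)$, which is bounded in $\BdR^+/\Fil^K$.
So, by Lemma \ref{lem_connecting}(1), the norms of the $\ell_{i,\sigma}$ are bounded independently of $\Delta$.

Put $\alpha=\pi^{K\one}\beta^{-1}\Fr$.
For $m>0$, the series $h=\sum_{n\in\Z}\alpha^{-n}Y^{mq^n}$ converges in $\RR_E[\Delta]$ and satisfies $\varphi_qh=\alpha h$.
Thus $h\,\omega\,t^{-K\one}v$ is fixed by $\varphi_q$ and by $H$, and Lemma \ref{lem_connecting}(2) gives (\ref{eq_hypothesis}).

Let $\mu$ be the map given by Theorem \ref{thm_core}.
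By Proposition \ref{prop_AV}, its restriction to $\OO^\times$ extends to a distribution of order $r$.
We put
\[\LL_\Delta=x^{-\one}\cdot\mu|_{\OO^\times}.\]

We now verify (\ref{eq_interpolation}) for $\eta=\theta\chi^{\bw}$, when $\one\leq\bw\leq K\one$ and $\theta|_U$ factors through $\Delta$.
Let $\mu_\theta$ be the composition of $\mu$ with $\theta:\C_p[\Delta]\to\C_p$.
Property (3) says that
\[\mu_\theta(h_\theta\,x^{\bw-\one})=D,\qquad\text{where }D=(\bw-\one)!\;\Omega^{-\bw}\det\big(\langle z_i,\exp v_{\eta,\sigma}\rangle\big).\]
Property (1) says that for every locally constant $h$ with compact support,
\begin{equation}\label{eq_scaling}
\mu_\theta\big(h(\pi x)\,x^{\bw-\one}\big)=q\beta_\eta\cdot\mu_\theta\big(h(x)\,x^{\bw-\one}\big).
\end{equation}

Assume that $n\geq1$.
Then $h_\theta(x)=q^{-n}\mathfrak g(\theta^{-1})\cdot(\theta1_{\OO^\times})(\pi^nx)$.
By (\ref{eq_scaling}), $D=\mathfrak g(\theta^{-1})\beta_\eta^n\,\LL_\Delta(\eta)$, as required.

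Assume that $n=0$.
Then $h_\theta(x)=1_\OO(x)-q^{-1}1_\OO(\pi x)$.
Put $m_0=\mu_\theta(1_\OO\,x^{\bw-\one})$. By (\ref{eq_scaling}),
\[D=(1-\beta_\eta)m_0,\qquad\LL_\Delta(\eta)=(1-q^{-1}\beta_\eta^{-1})m_0,\]
and (\ref{eq_interpolation}) follows again.

The right hand side of (\ref{eq_interpolation}) involves neither $K$ nor $\Delta$.
By Corollary \ref{cor_unique}, $\LL_\Delta$ does not depend on $K$, and the $\LL_\Delta$ are compatible.
Their constants in (\ref{eq_order}) are bounded, so they define an element of $D_r(G)$.
Since $K$ can be taken as large as we wish, it satisfies (\ref{eq_interpolation}) for all $\bw\geq\one$.
Finally, the right hand side of (\ref{eq_interpolation}) is alternating and $\Lambda$-multilinear in the $z_i$.
Corollary \ref{cor_unique} transfers these properties to the distribution, and it also gives the uniqueness.
\end{proof}

\subsection{Proofs of Proposition \ref{prop_nonzero} and Corollary \ref{cor_rank}}
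\begin{proof}[Proof of Proposition \ref{prop_nonzero}]
Let $\eta=\chi^{w\one}$ with $w$ large.
Then $\mathcal E(\eta)$ is defined and non-zero, $D_{\mathrm{cris}}(V(\eta))^{\varphi=1}=0$, and none of the $v_{\eta,\sigma}$ lies in $\Fil^0$.
These vectors belong to different summands of $D_{\mathrm{dR}}(V(\eta))$, so their exponentials are linearly independent.
In addition, some element of the abelian group $G$ does not have the eigenvalue $1$ on $V(\eta)^H$.
Hence $H^1(G,V(\eta)^H)=0$, and the exponentials stay independent in $H^1(H,V)$.
As $\HIw$ separates the points of this space, there are $z_1,\dots,z_d$ for which the determinant in (\ref{eq_interpolation}) is not zero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_rank}]
Take the exterior product of the alternating forms $\LL_{v_1},\dots,\LL_{v_l}$, multiplying their values by convolution.
The formula is the Laplace expansion of the determinant along $l$ blocks of $d$ columns.
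Uniqueness follows from Corollary \ref{cor_unique}.
\end{proof}

\section{Proof of Theorem \ref{thm_core}}
We will construct a map $\mu^0$ to which Proposition \ref{prop_extension} applies.
Two things are needed for that.
\begin{enumerate}
\item A \textbf{bounded character} $b\mapsto\Psi_b$ of $F$, with values in symmetric series in $d$ variables, which specializes to the multiplier that defines $n_b$.
\item A \textbf{determinant identity} for symmetric eigenfunctions of the partial Frobenii.
\end{enumerate}
The variables $Y_\tau$ are indexed by $\tau\in\Sigma$.

\subsection{A bounded character}
Let $R=\Fpbar[[u_\tau^{1/p^\infty}:\tau\in\Sigma]]$ and let $\mathfrak m$ be its maximal ideal.
The next lemma is a version of the familiar description of $(B^+)^{\varphi=p}$.

\begin{lem}\label{lem_log}
If $L\in\RR^\Sigma_{\breve\Q_p}$ satisfies $\varphi L=pL$, there is a unique $y\in1+\mathfrak m$ with $\log[y]=L$.
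\end{lem}
\begin{proof}
For $y\in1+\mathfrak m$ we have $\|[y]-1\|_\rho<1$ for all $\rho$, so $y\mapsto\log[y]$ is a continuous homomorphism.
If $\log[y]=0$, then $[y]^{p^n}=1$ for large $n$, so $y=1$.

Let $AH$ be the Artin--Hasse exponential and let $a\in\mathfrak m$.
From $[AH(a)]=\lim_nAH([a^{1/p^n}])^{p^n}$ we get
\[\log[AH(a)]=\sum_{n\in\Z}p^{-n}[a^{p^n}].\]
Write $L=\sum c_mY^m$.
The equation $\varphi L=pL$ says that $c_0=0$ and
\[L=\sum_{1\leq|m|<p}\ \sum_{n\in\Z}p^{-n}\varphi^n(c_mY^m).\]
The $c_m$ with $1\leq|m|<p$ tend to zero.
Since $1+\mathfrak m$ is $p$-divisible, we may assume that they are integral, say $c_m=\sum_{i\geq0}p^i[a_{m,i}]$.
The product $y=\prod_{m,i}AH(a_{m,i}u^m)^{p^i}$ converges, and $\log[y]=L$.
\end{proof}

The number $q/\pi^d$ is a unit, so there is a non-zero $\Omega\in\breve\Q_p\otimes_{F_0}F$ with $(\varphi^f\otimes1)\Omega=(q/\pi^d)\Omega$.
It is unique up to $F^\times$, and we will normalize it in Proposition \ref{prop_j}.
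Put
\[\Omega_\sigma=p^{-i(\sigma)}(\varphi^{i(\sigma)}\otimes\sigma)(\Omega)\in\C_p^\times.\]
The element $\Pi=\Omega\prod_\tau t_F(Y_\tau)$ of $\RR^\Sigma_{\breve\Q_p}\otimes_{F_0}F$ satisfies $(\varphi^f\otimes1)\Pi=q\Pi$.
Therefore, for $b\in F$, the series
\begin{equation}\label{eq_Lb}
L_b=\sum_{i=0}^{f-1}p^{-i}\varphi^i\big(\Tr_{F/F_0}(b\Pi)\big)=\sum_\sigma\sigma(b)\,\Omega_\sigma\prod_\tau t_\sigma(Y_\tau)
\end{equation}
satisfies $\varphi L_b=pL_b$.
Let $y_b\in1+\mathfrak m$ be the element with $\log[y_b]=L_b$, and put $\Psi_b=[y_b]$.

\begin{prop}\label{prop_Psi}
The series $\Psi_b$ have the following properties.
\begin{enumerate}
\item $\Psi_b$ is symmetric and has integral coefficients, and $\Psi_{b+b'}=\Psi_b\Psi_{b'}$.
\item An element $a\in F^\times$, acting through any one of the variables, sends $\Psi_b$ to $\Psi_{ab}$.
\item For each $\rho$, if $b$ is small enough, the series $\exp(L_b)$ converges to $\Psi_b$ in the norm $\|\cdot\|_\rho$.
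\end{enumerate}
\end{prop}
\begin{proof}
The series $L_b$ is symmetric and $\Q_p$-linear in $b$.
By (\ref{eq_period}), the action of $a$ sends it to $L_{ab}$.
Permutations and the action of $a$ come from automorphisms of $R$, so (1) and (2) follow from the uniqueness in Lemma \ref{lem_log}.
For the same reason, $b\mapsto y_b$ is $\Z_p$-linear, hence continuous.
So $\|\Psi_b-1\|_\rho\to0$ as $b\to0$, which gives (3).
\end{proof}

\subsection{Specializing the character}
Consider the Banach algebra
\[\TT=\C_p\,\widehat\otimes_E\,\widehat{\bigotimes}_{\tau\in\Sigma}T_\tau,\]
all the tensor products being over $E$.
The group $\Gamma^\Sigma$ acts on it, trivially on the factor $\C_p$.
Every Banach space over $E$ is isomorphic to some $c_0(I)$, so the invariants can be computed one factor at a time:
\begin{equation}\label{eq_invariants}
\TT^{\Gamma^\Sigma}=\C_p.
\end{equation}
Applying $\iota_\tau$ in the variable $Y_\tau$ gives a continuous $\C_p$-algebra homomorphism $\iota:\RR^\Sigma_{\C_p}\to\TT$.
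Its restriction to $\RR^\Sigma_{\breve\Q_p}$ is $\Gamma^\Sigma$-equivariant.
The elements $\iota(\Psi_b)$, $b\in F$, form a bounded set.
Put
\[\epsilon_\sigma=\Omega_\sigma\bigotimes_\tau\iota_\tau(t_\sigma)\in\TT.\]
Then $\iota(L_b)=\sum_\sigma\sigma(b)\epsilon_\sigma$.
By (\ref{eq_orders}), $\epsilon_\sigma^K=0$, and $\epsilon_\sigma\neq0$ because $K\geq2$.

\begin{prop}\label{prop_j}
One can choose $\Omega$, independently of $K$, so that the following holds.
There is a $\C_p$-algebra homomorphism $j$, from the locally constant functions $\OO^\times\to S$ to $\TT$, such that $j(e_\sigma)=\epsilon_\sigma$ and
\[j\Big(\psi(b\xi)\exp\Big(\sum_\sigma\sigma(b)e_\sigma\Big)\Big)=\iota(\Psi_b),\qquad j(\theta)=\bigotimes_\tau\kappa_{\theta,\tau}\]
for all $b\in F$ and all finite order characters $\theta$ of $\OO^\times$.
\end{prop}
\begin{proof}
Put $\zeta_b=\iota(\Psi_b)\exp(-\sum_\sigma\sigma(b)\epsilon_\sigma)$.
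By Proposition \ref{prop_Psi}, $b\mapsto\zeta_b$ is a homomorphism that is trivial on some $\pi^N\OO$, and $(\gamma_\tau)\in\Gamma^\Sigma$ sends $\zeta_b$ to $\zeta_{ab}$, where $a=\prod_\tau\gamma_\tau$.
This homomorphism is not trivial, since otherwise $b\mapsto\iota(\Psi_b)$ would be a bounded non-constant polynomial.

The functions $\xi\mapsto\psi(b\xi)$, for $b\in F/\pi^N\OO$, are a basis of the algebra of locally constant functions $\pi^{-N}\OO\to\C_p$.
So there is a homomorphism $j$ from this algebra to $\TT$ with $j(\psi(b\xi))=\zeta_b$.
The element $(\gamma_\tau)$ sends $j(h(\xi))$ to $j(h(a\xi))$.
By (\ref{eq_invariants}), $j$ maps the indicator function of each shell $\pi^m\OO^\times$, $m\geq-N$, to $0$ or to $1$.
If it mapped all of them to $0$, then $j$ would be evaluation at $0$ and all the $\zeta_b$ would be $1$.
Therefore $j$ factors through the restriction to a single shell.

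Let $\mathrm{ev}:\TT\to\C_p$ be the homomorphism given on $T_\tau$ by reduction modulo $\Fil^1$, followed by $\tilde\tau\otimes1$.
Then $\mathrm{ev}\circ j$ is evaluation at a point $\xi_0$ of that shell.
We have $\mathrm{ev}(\iota(\Psi_b))=\psi(b\xi_0)$, so $\xi_0$ does not depend on $K$.
Replacing $\Omega$ by $\Omega/\xi_0$ replaces $\Psi_b$ by $\Psi_{b/\xi_0}$.
After this change $\xi_0=1$, and the shell is $\OO^\times$.
We extend $j$ by $j(e_\sigma)=\epsilon_\sigma$, and the first formula follows.

The units $j(\theta)$ and $\bigotimes_\tau\kappa_{\theta,\tau}$ transform by the same character of $\Gamma^\Sigma$, and $\mathrm{ev}$ sends both of them to $1$.
By (\ref{eq_invariants}) they are equal.
\end{proof}

\subsection{The determinant identity}
We now take $\alpha$ and the $\ell_{i,\sigma}$ as in Theorem \ref{thm_core}, and put $A=\C_p[\Delta]$.
Let $\lambda:\TT\to A$ be the continuous $\C_p$-linear map defined by
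\[\lambda\Big(\bigotimes_\sigma x_\sigma\Big)=\Omega^{-K\one}\det\big(\ell_{i,\sigma}(x_\sigma)\big)_{i,\sigma}.\]
Its norm is at most a fixed multiple of $c_0^d$.
We extend $\lambda\circ\iota$ to an $A$-linear map on $\RR^\Sigma_{\C_p}[\Delta]$.

\begin{prop}\label{prop_det}
Let $\Theta\in\RR^\Sigma_{\C_p}[\Delta]$ be symmetric.
Assume that raising any one of the variables to the $q$-th power multiplies $\Theta$ by $\alpha$.
Then $\lambda(\iota\Theta)=0$.
\end{prop}
\begin{proof}
Write $\Theta=\sum_mc_mY_1^{m_1}\cdots Y_d^{m_d}$, using the order of $\Sigma$.
Let $N$ be the $A$-module of continuous $E$-linear maps $\RR_E\to A$.
For $l_1,\dots,l_d\in N$ put
\[\Theta(l_1,\dots,l_d)=\sum_mc_m\,l_1(Y^{m_1})\cdots l_d(Y^{m_d}).\]
The terms of this sum tend to zero.
Since $\Theta$ is symmetric, so is this multilinear form, and it defines a linear map $\Theta:\mathrm{Sym}_A^dN\to A$.
Put $l_{i,\sigma}=\ell_{i,\sigma}\circ\iota_\sigma$. Then
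\[\Omega^{K\one}\lambda(\iota\Theta)=\Theta\big(\det(l_{i,\sigma})\big),\]
where the determinant is taken in the commutative ring $\mathrm{Sym}_AN$.

Add all the other columns of the matrix $(l_{i,\sigma})$ to the first one.
The entries of the first column become $l_i=\sum_\sigma l_{i,\sigma}$.
Expanding along this column, we see that it is enough to show that $\Theta(l_i,l'_2,\dots,l'_d)=0$ for arbitrary $l'_2,\dots,l'_d\in N$.

By assumption, $c_{(q^nm_1,m_2,\dots,m_d)}=\alpha^{-n}c_m$ for all $n\in\Z$.
As $1-\alpha$ is invertible, $c_m=0$ when $m_1=0$.
Fix $m_2,\dots,m_d$ and let the first exponent run over an orbit $q^{\Z}m_1$ with $m_1>0$.
The sum of the corresponding terms is a multiple of $\sum_n\alpha^{-n}l_i(Y^{m_1q^n})$, which vanishes by (\ref{eq_hypothesis}).
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm_core}}
For $g\in\schw^0$ we define
\[\mu^0(g)=\sum_{m\in\Z}\alpha^{-m}\,\lambda\Big(j\big((s^mg)|_{\OO^\times}\big)\Big).\]
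The sum is finite, because $g$ has compact support in $F^\times$.
We check the hypotheses of Proposition \ref{prop_extension}.
Since $d\geq2$ and $K>r$, we have $\val(\alpha_0)=dK-r>K$.
It is clear that $\mu^0\circ s=\alpha\mu^0$.

By Proposition \ref{prop_j} and the relation $s^mn_b=n_{\pi^mb}s^m$, every $g\in\schw$ satisfies
\begin{equation}\label{eq_translate}
j\big((s^mn_bg)|_{\OO^\times}\big)=\iota(\Psi_{\pi^mb})\cdot j\big((s^mg)|_{\OO^\times}\big).
\end{equation}
The $\iota(\Psi_b)$ are bounded, so the second hypothesis holds.

For the third one, put
\[M(b)=-\sum_{m<0}\alpha^{-m}\lambda(\iota\Psi_{\pi^mb}).\]
As $|\alpha|<1$, the series converges and $\|M\|_\infty$ is at most a fixed multiple of $\|\lambda\|$.
Let $(c_b)$ be a finitely supported family whose moments of degree at most $dK$ vanish, and consider
\[\Theta=\sum_{m\in\Z}\alpha^{-m}\sum_bc_b\Psi_{\pi^mb}.\]
We claim that this series converges for each norm $\|\cdot\|_\rho$.
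As $m\to-\infty$ its terms tend to zero, because the $\Psi_b$ have integral coefficients.
As $m\to+\infty$ we can replace $\Psi_{\pi^mb}$ by $\exp(L_{\pi^mb})$, which by (\ref{eq_Lb}) is a convergent power series in the $\sigma(\pi^mb)$.
Its terms of degree at most $dK$ cancel in the sum over $b$, so
\[\Big\|\sum_bc_b\Psi_{\pi^mb}\Big\|_\rho=O\big(|\pi|^{m(dK+1)}\big).\]
Since $|\alpha^{-m}|\leq|\pi|^{-mdK}$ for $m\geq 0$, the claim follows.

By Proposition \ref{prop_Psi}, $\Theta$ is symmetric.
Raising one variable to the $q$-th power sends $\Psi_b$ to $\Psi_{\pi b}$, so it multiplies $\Theta$ by $\alpha$.
Proposition \ref{prop_det} now gives $\lambda(\iota\Theta)=0$.
The restriction of $s^mg_0$ to $\OO^\times$ is $1$ for $m\geq0$ and $0$ for $m<0$.
So, by (\ref{eq_translate}),
\[\mu^0\Big(\sum_bc_bn_bg_0\Big)=\sum_{m\geq0}\alpha^{-m}\sum_bc_b\,\lambda(\iota\Psi_{\pi^mb})=\lambda(\iota\Theta)+\sum_bc_bM(b)=\sum_bc_bM(b).\]
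This is the third hypothesis.

Let $\mu$ be the extension of $\mu^0$ given by Proposition \ref{prop_extension}, viewed as a map on $LP_K(F)$ through (\ref{eq_fourier}).
We verify the three properties in Theorem \ref{thm_core}.

(1). This is the relation $\mu\circ s=\alpha\mu$.

(2). The values $\mu(n_bg_0)$ are bounded by a fixed multiple of $\|\lambda\|$.
Each $1_\OO\,e^{\bn}$ is a finite linear combination of the $n_ag_0$ with $a\in\OO$.
Hence $\mu((x-a)^{\bk}1_{a+\OO})$ is bounded by a fixed multiple of $\|\lambda\|$, for all $a\in F$ and all small monomials.
Now
\[(x-a)^{\bk}1_{a+\pi^m\OO}(x)=\pi^{m\bk}h(x/\pi^m),\qquad\text{where }h(x)=(x-a')^{\bk}1_{a'+\OO}(x),\quad a'=a/\pi^m.\]
The factor in (1) is the product of $\delta$ and a scalar of valuation $-d-d(K-1)+dK-r=-r$.
Applying (1) $m$ times gives (\ref{eq_order}).

(3). Under (\ref{eq_fourier}), $h_\theta(x)x^{\bw-\one}$ corresponds to $(\bw-\one)!\,\theta^{-1}1_{\OO^\times}e^{K\one-\bw}\in\schw^0$.
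Only the term $m=0$ contributes to its image under $\mu^0$.
By Proposition \ref{prop_j},
\[j\big(\theta^{-1}e^{K\one-\bw}\big)=\Omega^{K\one-\bw}\bigotimes_\tau\kappa_{\theta,\tau}^{-1}\,\iota_\tau(t^{K\one-\bw}).\]
Applying $\lambda$ gives (3), and Theorem \ref{thm_core} is proved. \qed

\section{Further discussion about the regulator}
The assumption $d\geq2$ was used once, to invert $\sigma(\pi)^K-\alpha$ in Proposition \ref{prop_extension}.
For $F=F'=\Q_p$ this element vanishes exactly when $\beta=1$.
That is the case of the Coleman map for $V=\Q_p$, where the pole of the $p$-adic zeta function appears.
Theorem \ref{thm_main} shows that there is no such pole when $d\geq2$.

\subsection{Open questions}
The formula (\ref{eq_interpolation}) determines $\LL_v$, but it describes only the characters with positive weights.
\begin{question}
Is there an explicit reciprocity law for $\LL_v$?
One expects that the column $\sigma$ of the determinant should involve a Bloch--Kato logarithm when $w_\sigma\leq0$.
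\end{question}

Corollary \ref{cor_rank} treats the subspaces of $D^+_{\mathrm{cris}}(V)$ on which $\varphi_q$ is diagonalizable.
\begin{question}
Does it hold for every $\varphi_q$-stable subspace?
\end{question}

Our last question concerns the growth.
\begin{question}
Assume that none of the $\iota_\sigma(v)$ lies in $\Fil^1$.
Is $r$ the smallest number such that $\LL_v$ takes its values in $D_r(G)$?
\end{question}

\end{document}
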